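# On Cones of Minimal Covers in the Hyperdegrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hyperdegrees contain a cone of minimal covers if and only if $0^\sharp$ exists. The main tool is a pointed tree theorem for trees on a singular cardinal.

## 1. Introduction

The *cone* with base $b$ is the set of reals $x\geq_h b$, where $\leq_h$ is hyperarithmetical reducibility. A real $x$ is a *minimal cover* if there is a $y<_h x$ such that no $z$ satisfies $y<_h z<_h x$.

Our starting point is a result from 1975.

**Theorem 1.1** (Simpson [17]). *If $0^\sharp$ exists, then there is a cone of minimal covers. If $V$ is $L$ or a set generic extension of $L$, then there is none.*

For Turing degrees no extra hypothesis is needed. Jockusch [10] obtained a cone of minimal covers by Martin's method [11], and Harrington and Kechris [8] showed that closed games suffice. For hyperdegrees, Theorem 1.1 leaves open whether $0^\sharp$ is necessary. It does not, for instance, rule out a base that is class generic over $L$.

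Harrington [7] later derived $0^\sharp$ from the cone theorem for all $\Sigma^1_1$ sets. His argument uses a set defined for that purpose in terms of $L$, and does not address minimal covers. We know of no earlier answer to the question.

We consider the statement together with a weakening of it.

**Definition 1.2.** $\mathrm{CMC}$ says that there is a cone of minimal covers.

**Definition 1.3.** A real $x$ is *irreducible* if $\omega_1^y<\omega_1^x$ for all $y<_h x$. The statement $\mathrm{wCMC}$ says that some cone contains no irreducible real.

We show that both are equivalent to the existence of $0^\sharp$. More precisely, if $0^\sharp\notin L[b]$, then some irreducible real computes $b$. Sacks [15] produced an irreducible real for each countable admissible ordinal above $\omega$. Relativizing his theorem to $b$ only controls those $y$ with $y\geq_h b$, and the difficulty lies with the others.

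We look for pointed subtrees, as in the proof of Martin's pointed tree theorem by Hölzl, Stephan and Yu [9], which builds on [8]. There a pointed tree is obtained from a strategy whose output computes the opponent's moves and also records the data needed for that computation. Our tree can be viewed as such a strategy for moves that are ordinals. After each move, the strategy reports where that move occurs in the output, together with one bit of $b$. The reports must remain readable after arbitrary finite blocks of ordinals are inserted, and the covering lemma supplies constructible markers which make this possible.

Several ideas are borrowed from other work. The forcing follows Gandy and Sacks [5] and Sacks [15], and is related to the minimal collapses in [2]. Admissible sets above singular cardinals were studied by Friedman [4]. Coding by the way in which sequences overtake one another appears in Groszek and Slaman [6] and in Veličković and Woodin [18]. The order in which we release markers was suggested by delayed key disclosure in cryptography [14].

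Section 2 collects the background. Section 3 proves the pointed tree theorem in $L[b]$, Section 4 forces over an admissible level of $L[b]$, and Section 5 draws the conclusions in $\mathrm{ZFC}$.

## 2. Preliminaries

### 2.1. General notation

We write $\sigma\preceq\tau$ if the string $\sigma$ is an initial segment of $\tau$. Inside a union of sets, a string stands for its set of entries. We put $\sup\emptyset=0$. Definability always allows parameters.

### 2.2. Higher recursion theory

See Sacks [16] for background. The ordinal $\omega_1^x$ is the least $\alpha>\omega$ such that $L_\alpha[x]$ is admissible, and $y\leq_h x$ if and only if $y\in L_{\omega_1^x}[x]$. Irreducibility of $x$ is a first order property of this structure, so it is $\Delta^1_2$.

**Lemma 2.1** (Folklore). *An irreducible real is not a minimal cover. Hence $\mathrm{CMC}$ implies $\mathrm{wCMC}$.*

*Proof.* Let $x$ be irreducible and $y<_h x$. Since $\omega_1^y<\omega_1^x$, Spector's criterion gives $\mathcal O^y\leq_h x$. By Gandy's basis theorem there is a $z\leq_T\mathcal O^y$ with $z\not\leq_h y$ and $\omega_1^{y\oplus z}=\omega_1^y$. Then $y<_h y\oplus z<_h x$. ∎

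### 2.3. Admissible sets

We use $\Sigma_1$ collection, $\Sigma_1$ recursion and the following facts; see Barwise [1].

- **(A1)** If a well-founded relation belongs to an admissible set, then so does its rank function.
- **(A2)** If $A$ is countable and admissible, then the set of valid infinitary sentences in $A$ is $\Sigma_1$ over $A$.
- **(A3)** Let $\kappa$ be infinite and let $\alpha>\kappa$ be least such that $L_\alpha[b]$ is admissible. Then every nonempty set in $L_\alpha[b]$ is the range of a function on $\kappa$ in $L_\alpha[b]$.

For (A3), note that a cardinal of $L_\alpha[b]$ above $\kappa$ would give a smaller admissible level.

### 2.4. Covering

**Theorem 2.2** (Jensen [3]). *Suppose that $0^\sharp$ does not exist. Then every set $X$ of ordinals is contained in a constructible set of cardinality at most $|X|+\aleph_1$. Consequently:*

1. *if $\mu$ is a singular cardinal, then $(\mu^+)^L=\mu^+$;*
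2. *if $\rho\geq\omega_2$ is regular in $L$, then $\operatorname{cf}\rho=|\rho|$.*

We also need the lifting lemma used in the proof of this theorem. Let $\kappa$ be a limit cardinal of $L$, let $\pi:J_{\bar\kappa}\to J_\kappa$ be elementary and cofinal, and suppose that $\bar\kappa$ is not a cardinal of $L$. Take the lexicographically least pair $(\bar\beta,n)$ with $\bar\beta\geq\bar\kappa$ such that some bounded subset of $\bar\kappa$ outside $J_{\bar\kappa}$ is $\Sigma_{n+1}$ over $J_{\bar\beta}$. Then $\bar\beta<(\bar\kappa^+)^L$.

The ultrapower $\mathrm{Ult}_n(J_{\bar\beta},\pi)$ is formed from pairs $(a,f)$. Here $f$ is a function on some $\nu<\bar\kappa$ which is $\Sigma_n$ over $J_{\bar\beta}$ (an element of $J_{\bar\beta}$ if $n=0$), and $a<\pi(\nu)$. Membership is given by
$$(a,f)\mathrel{E}(a',f')\iff(a,a')\in\pi(\{(u,u'):f(u)\in f'(u')\}),$$
and equality is defined likewise.

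**Theorem 2.3** (Jensen; see Mitchell [13, Section 3]). *If this ultrapower is well-founded, then it is isomorphic to some $J_\beta$. Moreover, there are $\nu<\kappa$ and a partial function $h$ definable over $J_\beta$ such that $\pi[\bar\kappa]\subseteq h[\nu]$.*

## 3. Over $L[b]$

Fix a real $b\in2^\omega$ such that $L[b]\models$ "$0^\sharp$ does not exist". In this section we work in $L[b]$, so GCH and Theorem 2.2 are available. Put
$$\kappa=\aleph_{\omega_2\cdot\omega_1},\qquad C=\{\aleph_{\omega_2\cdot i}:0<i<\omega_1\},$$
where the products are ordinal products. Then $\operatorname{cf}\kappa=\omega_1$, and every final segment of $\kappa$ contains $\aleph_2$ limit cardinals. The structure $L_\kappa[b]=H_\kappa$ is closed under $\omega$-sequences.

Let $\alpha>\kappa$ be least such that $A=L_\alpha[b]$ is admissible. Note that $C\in A$. We first show that covering holds between $A$ and $L_\alpha$.

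**Lemma 3.1.** *If $X\in A$, $X\subseteq\kappa$ and $|X|\leq\aleph_1$, then there is a $Y\in L_\alpha$ with $X\subseteq Y\subseteq\kappa$ and $|Y|\leq\aleph_1$.*

*Proof.* Let $\mu=\aleph_{\omega_1}$, so that $\mu^{\aleph_0}=\mu$. Starting from $X\cup C\cup\mu$, alternately add all $\omega$-sequences and take the Skolem hull in $L_\kappa[b]$, for $\omega_1$ steps. This is a $\Sigma_1$ recursion in $A$. It yields an $M\prec L_\kappa[b]$ of size $\mu$ which belongs to $A$ and is closed under $\omega$-sequences.

Let $\pi:J_{\bar\kappa}\to J_\kappa$ invert the transitive collapse of $M\cap L$. Then $\pi\in A$, and $\pi$ is elementary and cofinal. Since $\mu<\bar\kappa<\mu^+=(\mu^+)^L$, the ordinal $\bar\kappa$ is not a cardinal of $L$. Let $N$ be the ultrapower from Section 2.4. The set of functions used to form it belongs to $L_\kappa$, so $N\in A$.

Suppose that $(a_{k+1},f_{k+1})\mathrel E(a_k,f_k)$ for all $k<\omega$. Put
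$$E_k=\{(u,u'):f_{k+1}(u')\in f_k(u)\}.$$
The sequence $(\pi(E_k))_k$ belongs to $M$. By elementarity, $M$ contains a sequence $(a'_k)_k$ with $(a'_k,a'_{k+1})\in\pi(E_k)$ for all $k$. Then the sets $f_k(\pi^{-1}(a'_k))$ form a descending $\in$-chain, which is impossible. So $N$ is well-founded.

Take $\beta,\nu,h$ from Theorem 2.3. By (A1) we have $\beta<\alpha$, so $h\in L_\alpha$. Choose $X'\subseteq\nu$ of size at most $\aleph_1$ with $X\subseteq h[X']$. By Theorem 2.2, cover $X'$ by a constructible $Y'\subseteq\nu$ of size at most $\aleph_1$. As $\nu<\kappa$, we have $Y'\in L_\kappa$. Let $Y=h[Y']\cap\kappa$. ∎

**Lemma 3.2.** *There is a cofinal set $R\subseteq\kappa$ in $L_\alpha$, of size $\aleph_1$, such that:*

1. *$\operatorname{cf}\rho=|\rho|\geq\aleph_2$ for all $\rho\in R$;*
2. *cofinally many $\rho\in R$ are gap points, meaning that $|\rho'|>\rho$ for all $\rho'\in R$ above $\rho$.*

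*Proof.* Cover $C$ by Lemma 3.1, add the limit points below $\kappa$, and remove the ordinals below $\omega_2$. This gives a closed cofinal $Y\subseteq\kappa$ in $L_\alpha$ of size $\aleph_1$. Let $R=\{(\xi^+)^L:\xi\in Y\}$. Then (1) follows from Theorem 2.2.

There are arbitrarily large limit cardinals $\nu<\kappa$ outside $Y$. For such a $\nu>\min Y$, let $\xi=\max(Y\cap\nu)$ and $\rho=(\xi^+)^L$. Then $\rho<\nu$, while all larger elements of $R$ exceed $\nu$. So $\rho$ is a gap point, and these points are cofinal. ∎

**Definition 3.3.** A *listing* is a map $F:\kappa^{<\omega}\to\kappa^{<\omega}$ in $A$ such that, for all $\sigma$ and $\xi$, we have $F(\sigma)\preceq F(\sigma^\frown\xi)$ and $\xi$ occurs in $F(\sigma^\frown\xi)$. It is a *tree* if $\xi$ always occurs in the part of $F(\sigma^\frown\xi)$ after $F(\sigma)$. For $G\in\kappa^\omega$ let $F(G)=\bigcup_nF(G{\upharpoonright}n)$.

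Given a listing $F$ and $X\subseteq\kappa$, let $H(X)$ be the set of ordinals occurring in $F(\sigma)$ for some $\sigma\in X^{<\omega}$. Clearly $|H(X)|\leq|X|+\aleph_0$. The next lemma provides the markers.

**Lemma 3.4.** *For every listing $F$ there are functions $K_0,\dots,K_3:R\to\kappa$ in $L_\alpha$ such that, with $Z_j=\bigcup_{i<j}\operatorname{ran}K_i$:*

1. *$K_j(\rho)<\rho$ for all $\rho\in R$;*
2. *$K_j(\rho)\notin H(\nu\cup Z_j)$ whenever $\nu,\rho\in R$ and $\nu<|\rho|$.*

*Proof.* Suppose that $K_i$ is defined for $i<j$, and let $\rho\in R$. At most $\aleph_1$ sets $H(\nu\cup Z_j)$ occur in (2), and each has size less than $\operatorname{cf}\rho$. So there is a least $g(\rho)<\rho$ greater than all their elements below $\rho$.

The function $g$ belongs to $A$. Cover its range by a set $Y\in L_\alpha$ of size at most $\aleph_1$, and put $K_j(\rho)=\sup(Y\cap\rho)$. Then $g(\rho)\leq K_j(\rho)<\rho$. ∎

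We can now prove the pointed tree theorem. The tree $S$ below may be viewed as a strategy answering the moves $G(0),G(1),\dots$

**Theorem 3.5.** *For every listing $F$ there is a tree $S$ with the following property, in any outer model. If $G\in\kappa^\omega$ and $B\supseteq L_\alpha$ is an admissible set containing $F(S(G))$, then $b\in B$ and $G\in B$.*

*Proof.* Take $K_j$ and $Z_j$ from Lemma 3.4. For a finite set $a\subseteq\kappa$ and a string $\tau$, define
$$p_j(a)=\sup\{\rho\in R:K_j(\rho)\in H(a\cup Z_j)\},$$
$$m_j(\tau)=\sup\{\rho\in R:K_j(\rho)\text{ occurs in }\tau\}.$$
If $a\subseteq\nu\in R$, then Lemma 3.4(2) gives $p_j(a)\leq\nu^+<\kappa$. Adding elements of $Z_j$ to $a$ does not change $p_j(a)$.

For $j<3$, say that $\tau$ *shows* $j$ if $m_{j+1}(\tau)\geq m_j(\tau)$. An extension from $\sigma$ to $\sigma'$ *shows* $j$ if some $\tau$ with $F(\sigma)\preceq\tau\preceq F(\sigma')$ does. Call $\sigma$ *$j$-safe for $a$* if
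$$p_{j+1}(\sigma\cup a)<m_j(F(\sigma)).$$
This implies that $\sigma$ is $j$-safe for every subset of $a$. Call $\sigma$ *safe* if it is $j$-safe for $\emptyset$ for all $j<3$. We use the following observation repeatedly.

$(*)$ If $\sigma$ is $j$-safe for $a$, and $\sigma'$ extends $\sigma$ by entries from $a\cup Z_{j+1}$, then $\sigma'$ is $j$-safe for $a$ and the extension does not show $j$.

Indeed, whenever $F(\sigma)\preceq\tau\preceq F(\sigma')$, we have
$$m_{j+1}(\tau)\leq p_{j+1}(\sigma'\cup a)=p_{j+1}(\sigma\cup a)<m_j(F(\sigma))\leq m_j(\tau).$$

*Claim 1.* Let $k\leq3$ and let $a$ be finite. Every $\sigma$ has an extension $\sigma'$ by entries from $Z_k$ which is $j$-safe for $a$ for all $j<k$. If $\sigma$ is safe, then $\sigma'$ is safe and the extension shows nothing.

*Subproof.* For $k=0$ take $\sigma'=\sigma$. To pass from $k$ to $k+1$, choose $\rho\in R$ above $p_{k+1}(\sigma\cup a)$. Apply the induction hypothesis to $a\cup\{K_k(\rho)\}$ to obtain $\sigma_1$, and let $\sigma'=\sigma_1{}^\frown K_k(\rho)$.

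For $j<k$, the string $\sigma'$ is $j$-safe for $a$ by $(*)$. All new entries lie in $Z_{k+1}$, so
$$p_{k+1}(\sigma'\cup a)=p_{k+1}(\sigma\cup a)<\rho\leq m_k(F(\sigma')).$$
Thus $\sigma'$ is also $k$-safe for $a$.

If $\sigma$ is safe, then so is $\sigma_1$, and nothing is shown up to $\sigma_1$. Observation $(*)$ applies to the last step for every $j$. For $j<k$ this follows from the choice of $\sigma_1$, and for $j\geq k$ from $K_k(\rho)\in Z_{j+1}$. ◇

*Claim 2.* If $\sigma$ is safe and $j<3$, then there is an extension to a safe $\sigma'$ which shows $j$ and nothing else.

*Subproof.* Choose a gap point $\rho$ above all entries of $\sigma$, and put $u=K_{j+1}(\rho)$. Choose $\rho'\in R$ above $p_{j+1}(\sigma\cup\{u\})$, and put $v=K_j(\rho')$. Apply Claim 1 with $k=j$ and $a=\{u,v\}$ to obtain $\sigma_1$. Let $\sigma'=\sigma_1{}^\frown u^\frown v$.

For $i<j$, the string $\sigma_1$ is $i$-safe for $\{u,v\}$. For $i>j$, we have $u,v\in Z_{i+1}$. In both cases Claim 1 and $(*)$ show that $i$ is not shown and that $\sigma'$ is $i$-safe for $\emptyset$.

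All entries of $\sigma_1{}^\frown u$ lie in $\rho\cup Z_j$. Since $\rho$ is a gap point, Lemma 3.4(2) implies that no $K_j(\rho'')$ with $\rho''>\rho$ occurs in $\tau=F(\sigma_1{}^\frown u)$. But $u$ occurs in $\tau$. Hence $m_j(\tau)\leq\rho\leq m_{j+1}(\tau)$, and $j$ is shown. Finally,
$$p_{j+1}(\sigma')=p_{j+1}(\sigma\cup\{u\})<\rho'\leq m_j(F(\sigma')),$$
so $\sigma'$ is safe. ◇

Let $S(\emptyset)$ be a safe string, which exists by Claim 1. Given the safe string $S(\sigma)$ and $\xi<\kappa$, we obtain $S(\sigma^\frown\xi)$ in two steps.

1. Apply Claim 1 with $k=3$ and $a=\{\xi\}$, and then append $\xi$. By $(*)$, the resulting string $\sigma_1$ is safe and nothing has been shown.
2. Let $l$ be least with $F(\sigma_1)(l)=\xi$, and put $N=2l+b(|\sigma|)$. Apply Claim 2 in turn to the letters of the word $(01)^{N+1}2$.

We always make the least choices in the canonical well-ordering of $L_\kappa[b]$. Then $S\in A$, and $S$ is a tree.

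Let $z=F(S(G))\in B$. List the letters shown by $z{\upharpoonright}t$, for $t\geq|F(S(\emptyset))|$ in increasing order, and delete immediate repetitions. The result is
$$(01)^{N_0+1}2\,(01)^{N_1+1}2\cdots,$$
where $N_n$ is the number used for the move $G(n)$. This sequence is obtained in $B$ from $z$, $R$ and the $K_j$. Since $b(n)$ is the parity of $N_n$ and $G(n)=z(\lfloor N_n/2\rfloor)$, both $b$ and $G$ belong to $B$. ∎

## 4. Over $L_\alpha[b]$

Keep $b,\kappa,\alpha,A$ as above, and pass to a generic extension of $L[b]$ in which $A$ is countable. Let $\mathcal X$ be the set of $G\in\kappa^\omega$ in which every ordinal below $\kappa$ occurs infinitely often. Every string extends to an element of $\mathcal X$. For $G\in\mathcal X$ put
$$x_G=b\oplus\{\langle m,n\rangle:G(m)\leq G(n)\}.$$
The ordinal $\omega_1^{x_G}$ exceeds $\kappa$ and is admissible relative to $b$. Hence $\omega_1^{x_G}\geq\alpha$.

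For a tree $T$, let $[T]=\{T(G):G\in\mathcal X\}$. This is a nonempty subset of $\mathcal X$. A composition of trees is a tree, and we call $T\circ S$ a *subtree* of $T$. Note that $[T\circ S]\subseteq[T]$. A class of trees is *dense below $T$* if every subtree of $T$ has a subtree in that class. It is *dense* if this holds for all $T$.

A *formula* is an infinitary propositional formula in $A$ built from the atoms "$G(n)=\xi$". We say that $T$ *forces* $\varphi$, and write $T\Vdash\varphi$, if all members of $[T]$ satisfy $\varphi$.

The forcing relation is $\Sigma_1$ over $A$. Indeed, "if $G\in\mathcal X$ then $T(G)$ satisfies $\varphi$" is expressed by a formula obtained from $T$ and $\varphi$ by $\Sigma_1$ recursion, and (A2) applies.

**Lemma 4.1** (Fusion). *Let $D_\xi$, for $\xi<\kappa$, be dense below $T$, and suppose that the relation $U\in D_\xi$ is $\Sigma_1$ over $A$. Then there are a subtree $U$ of $T$ and a family $(T^\sigma)_{\sigma\in\kappa^{<\omega}}\in A$ such that:*

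1. *$T^{\sigma^\frown\xi}\in D_\xi$ for all $\sigma$ and $\xi$;*
2. *$U(G)\in[T^{G\upharpoonright n}]$ for all $G\in\mathcal X$ and all $n$.*

*Proof.* Put $T^\emptyset=T$. Given $T^\sigma$ and $\xi$, choose a tree $P^{\sigma^\frown\xi}$ whose value at $\emptyset$ begins with $\xi$ and for which
$$T^{\sigma^\frown\xi}:=T^\sigma\circ P^{\sigma^\frown\xi}\in D_\xi.$$
It exists by density, applied to the subtree $\tau\mapsto T^\sigma(\xi^\frown\tau)$. Choose the least pair consisting of such a tree and a witness to the $\Sigma_1$ statement. By $\Sigma_1$ recursion both families belong to $A$.

Put $Q_\sigma(\emptyset)=\emptyset$, and for nonempty $\tau$ let
$$Q_\sigma(\tau)=\bigl(P^{\sigma^\frown(\tau\upharpoonright1)}\circ P^{\sigma^\frown(\tau\upharpoonright2)}\circ\dots\circ P^{\sigma^\frown\tau}\bigr)(\emptyset).$$
The condition on the first entries ensures that $Q_\sigma$ is a tree. Let $U=T\circ Q_\emptyset$. Then
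$$U(\sigma^\frown\tau)=T^{\sigma^\frown\tau}(\emptyset)=T^\sigma(Q_\sigma(\tau)).$$
Tails of elements of $\mathcal X$ lie in $\mathcal X$, so (2) follows. ∎

**Lemma 4.2.**

1. *For every formula $\varphi$, the trees forcing $\varphi$ or forcing $\neg\varphi$ are dense.*
2. *If $T$ forces a disjunction, then some subtree of $T$ forces one of the disjuncts.*

*Proof.* We prove (1) by induction on $\varphi$. An atom is decided by $\tau\mapsto T(\sigma^\frown\tau)$ for any sufficiently long $\sigma$. Negations are immediate.

By (A3), a nonempty conjunction can be written as $\bigwedge_{\xi<\kappa}\varphi_\xi$. If a subtree of $T$ forces some $\neg\varphi_\xi$, we are done. Otherwise each $D_\xi=\{U:U\Vdash\varphi_\xi\}$ is dense below $T$. The tree given by Lemma 4.1 then forces every $\varphi_\xi$, because every $\xi$ occurs in every $G\in\mathcal X$.

If (2) failed, then (1) and the same argument would give a subtree forcing the negations of all disjuncts. This is impossible, since that subtree has a path. ∎

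The ramified language for $L_\alpha[x_G]$ translates into formulas by the usual $\Sigma_1$ recursion on rank. We use two instances of this translation.

First, there are formulas $\theta_{e,n,\gamma}$, given by a $\Sigma_1$ function of $e,n<\omega$ and $\gamma<\alpha$. The formula $\theta_{e,n,\gamma}$ says that $\Phi_e^{x_G}$ codes a linear ordering of $\omega$ in which the predecessors of $n$ have order type $\gamma$.

Second, call a family $\dot z=(\varphi_{n,\xi})_{n<\omega,\xi<\kappa}\in A$ of formulas a *name*, and let
$$\dot z_G=\{(n,\xi):G\models\varphi_{n,\xi}\}.$$
Every subset of $\omega\times\kappa$ in $L_\alpha[x_G]$ has this form, since it is definable from $x_G$ and ordinals over some $L_\gamma[x_G]$ with $\gamma<\alpha$.

**Lemma 4.3.** *For every $e$, the trees $U$ satisfying one of the following conditions are dense.*

1. *For some $n$, no subtree of $U$ forces any $\theta_{e,n,\gamma}$.*
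2. *For some $\delta<\alpha$, we have $U\Vdash\bigwedge_n\bigvee_{\gamma<\delta}\theta_{e,n,\gamma}$.*

*Proof.* Suppose that no subtree of $T$ satisfies (1). Then the classes
$$D_n=\{U:\exists\gamma\ (U\Vdash\theta_{e,n,\gamma})\}$$
are dense below $T$. For infinite $\xi$, let $D_\xi$ contain all trees, and apply Lemma 4.1. By $\Sigma_1$ collection there is a $\delta<\alpha$ such that each $T^{\sigma^\frown n}$ forces $\theta_{e,n,\gamma}$ for some $\gamma<\delta$. So the resulting tree satisfies (2). ∎

**Lemma 4.4.** *For every name $\dot z$, the trees $W$ satisfying one of the following conditions are dense.*

1. *$\dot z_G\notin\mathcal X$ for all $G\in[W]$.*
2. *For all $G\in[W]$, every admissible set $B\supseteq L_\alpha$ containing $\dot z_G$ contains $x_G$.*

*Proof.* The statement "$\dot z_G\in\mathcal X$" is a formula. By Lemma 4.2(1), we may assume that the given tree $T$ forces it. Let $D_\xi$ consist of the trees which force "$\tau\preceq\dot z_G$" for some string $\tau$ in which $\xi$ occurs. These classes are uniformly $\Sigma_1$, and they are dense below $T$ by Lemma 4.2(2).

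Take $U$ and $(T^\sigma)$ from Lemma 4.1. In $A$, choose strings $\tau^{\sigma^\frown\xi}$ witnessing $T^{\sigma^\frown\xi}\in D_\xi$. Along any $G'\in\mathcal X$ these strings are initial segments of $\dot z_{U(G')}$, so they are comparable. Let $F(\sigma)$ be the union of the strings chosen along $\sigma$. Then $F$ is a listing, and
$$F(G')=\dot z_{U(G')}\quad\text{for all }G'\in\mathcal X.$$

Take $S$ from Theorem 3.5 and put $W=U\circ S$. Let $G=W(G')$ with $G'\in\mathcal X$, and let $B\supseteq L_\alpha$ be admissible with $\dot z_G\in B$. Since $\dot z_G=F(S(G'))$, we have $b,G'\in B$. It follows that $A=L_\alpha[b]\subseteq B$, and so $W\in B$. Therefore $G\in B$ and $x_G\in B$. ∎

**Theorem 4.5.** *There is a $G\in\mathcal X$ such that $\omega_1^{x_G}=\alpha$ and $x_G$ is irreducible.*

*Proof.* Enumerate the countably many dense classes from Lemmas 4.2(1), 4.3 and 4.4. Fix a sequence $(\xi_k)_k\in\mathcal X$. Let $T_0$ be the identity, and choose $T_{k+1}=T_k\circ P_k$ in the $k$-th class so that $P_k(\emptyset)$ begins with $\xi_k$. Put $G=\bigcup_kT_k(\emptyset)$.

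For each $k$, the sequence
$$G_k=\bigcup_{l\geq k}(P_k\circ\dots\circ P_l)(\emptyset)$$
acquires a new occurrence of $\xi_l$ at step $l$. So $G_k\in\mathcal X$, and $G=T_k(G_k)\in[T_k]$. Write $x=x_G$.

Suppose that $\omega_1^x>\alpha$. Then some $\Phi_e^x$ codes a well-ordering of $\omega$ of type $\alpha$. Some $T_k$ satisfies a condition of Lemma 4.3 for $e$. Condition (2) would bound the order type by $\delta$, so (1) holds, say for $n$. Now $G$ satisfies some $\theta_{e,n,\gamma}$. All sufficiently late $T_l$ decide this formula and hence force it, contradicting (1). Thus $\omega_1^x=\alpha$.

Let $y\leq_h x$ with $\omega_1^y=\alpha$. Since $\kappa<\omega_1^y$, the admissible set $B=L_\alpha[y]$ contains some $z\in\mathcal X$. As $B\subseteq L_\alpha[x]$, we have $z=\dot z_G$ for some name $\dot z$. Some $T_k$ satisfies a condition of Lemma 4.4 for this name, and it must be (2). Hence $x\in L_\alpha[y]$, that is, $x\leq_h y$. ∎

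## 5. Over $\mathrm{ZFC}$

**Theorem 5.1.** *If $0^\sharp$ does not exist in $L[b]$, then there is an irreducible real $x\geq_T b$ in $L[b]$. In particular, if $b$ is the base of a cone of minimal covers, then $0^\sharp$ exists and belongs to $L[b]$.*

*Proof.* By Theorem 4.5, some generic extension of $L[b]$ contains an irreducible real computing $b$. The existence of such a real is $\Sigma^1_2(b)$. By Shoenfield absoluteness there is one in $L[b]$, and it remains irreducible in $V$. The last assertion follows from Lemma 2.1. ∎

**Theorem 5.2.** *The following are equivalent.*

1. *$0^\sharp$ exists.*
2. *$\mathrm{CMC}$.*
3. *$\mathrm{wCMC}$.*

*Proof.* Theorem 1.1 gives (1)⇒(2), Lemma 2.1 gives (2)⇒(3), and Theorem 5.1 gives (3)⇒(1). ∎

**Corollary 5.3.** *If the first order theory of the partial order of hyperdegrees $\leq_h x$ is constant on a cone of $x$, then $0^\sharp$ exists.*

*Proof.* By the relativized Gandy–Sacks theorem [5], every cone contains a minimal cover. Being a minimal cover is a first order property of the top element of this partial order. So the hypothesis implies $\mathrm{CMC}$. ∎

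**Corollary 5.4.** *For every real $a$, the sharp $a^\sharp$ exists if and only if there is a cone of minimal covers in the hyperdegrees $\geq_h a$. Analytic determinacy is equivalent to the existence of such a cone for every $a$.*

*Proof.* Theorems 1.1, 2.2 and 2.3 relativize to $a$. In Sections 3 and 4, take $b\geq_T a$, replace $L$ by $L[a]$, and consider only reals $y\geq_h a$. This proves the first assertion. The second follows because analytic determinacy is equivalent to the existence of all sharps, by Martin [12] and Harrington [7]. ∎

Theorem 5.1 gives a lower bound on bases in terms of constructibility. We do not know whether it can be sharpened.

**Question 5.5.** If $b$ is the base of a cone of minimal covers, must $0^\sharp\leq_h b$?

## References

1. J. Barwise, *Admissible Sets and Structures*, Springer, 1975.
2. L. Bukovský and E. Copláková-Hartová, Minimal collapsing extensions of models of ZFC, *Ann. Pure Appl. Logic* 46 (1990).
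3. K. J. Devlin and R. B. Jensen, Marginalia to a theorem of Silver, in *Lecture Notes in Mathematics* 499, Springer, 1975.
4. S. D. Friedman, Uncountable admissibles II: compactness, *Israel J. Math.* 40 (1981).
5. R. O. Gandy and G. E. Sacks, A minimal hyperdegree, *Fund. Math.* 61 (1967).
6. M. J. Groszek and T. A. Slaman, A basis theorem for perfect sets, *Bull. Symbolic Logic* 4 (1998).
7. L. Harrington, Analytic determinacy and $0^\sharp$, *J. Symbolic Logic* 43 (1978).
8. L. Harrington and A. S. Kechris, A basis result for $\Sigma^0_3$ sets of reals with an application to minimal covers, *Proc. Amer. Math. Soc.* 53 (1975).
9. R. Hölzl, F. Stephan and L. Yu, On Martin's pointed tree theorem, arXiv:1404.2073.
10. C. G. Jockusch, Jr., An application of $\Sigma^0_4$ determinacy to the degrees of unsolvability, *J. Symbolic Logic* 38 (1973).
11. D. A. Martin, The axiom of determinateness and reduction principles in the analytical hierarchy, *Bull. Amer. Math. Soc.* 74 (1968).
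12. D. A. Martin, Measurable cardinals and analytic games, *Fund. Math.* 66 (1970).
13. W. J. Mitchell, The covering lemma, in *Handbook of Set Theory*, Springer, 2010.
14. A. Perrig, R. Canetti, J. D. Tygar and D. Song, The TESLA broadcast authentication protocol, *CryptoBytes* 5 (2002).
15. G. E. Sacks, Countable admissible ordinals and hyperdegrees, *Adv. Math.* 20 (1976).
16. G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
17. S. G. Simpson, Minimal covers and hyperdegrees, *Trans. Amer. Math. Soc.* 209 (1975).
18. B. Veličković and W. H. Woodin, Complexity of reals in inner models of set theory, *Ann. Pure Appl. Logic* 92 (1998).
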